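\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\artanh}{arctanh}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cS}{\mathcal S}
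\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title{\bfseries Jets of Pick and Hopf Differentials and\\ Osculating Polygons of Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Carath\'eodory--Fej\'er problem for Pick differentials of
complete hyperbolic affine spheres and for Hopf differentials of harmonic
maps with complete $\partial$-energy metric. The $d$-jets that occur at a
point form a closed topological ball. Its boundary parametrizes the
polynomial differentials of degree at most $d$, so polygons are the only
convex projective domains determined by a finite jet. Each interior jet is
realized by a circle of osculating polygons, which gives sharp bounds for
all domains with that jet. We then prove that any two planar convex domains
whose Pick differentials agree to order $m$ at one point coincide up to a
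dilation factor $1+C/m^2$, with $C$ an absolute constant. In every
dimension, a zero of order $m$ of the cubic form places the domain within a
factor $1+O(m^{-2})$ of an ellipsoid. The exponent is optimal in both
statements.

\vskip 5pt
{\em 2020 MR Subject Classification}: Primary 53A15; Secondary 30E05, 35B60, 35J96.
\end{abstract}

\section{Introduction}
A convex projective domain is determined by the germ of its Pick
differential and Blaschke metric at any one point. We ask which finite jets
of these data occur, and how much of the domain a finite jet determines.

The Cheng--Yau theorem attaches to each properly convex domain
$\Omega\subset\mathbb{RP}^n$ a complete hyperbolic affine sphere
\cite{CY77,CY86}. For $n=2$, the sphere is described by a simply connected
Riemann surface $X$, a complete conformal metric $g$ and a holomorphic
$r$-differential $q$, with $r=3$, satisfying the vortex equation
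\begin{equation}\label{eq:vortex}
 K_g=-1+|q|_g^2 .
\end{equation}
Here $g$ is the Blaschke metric and $q$ is $\sqrt2$ times the Pick
differential. For $r=2$, the same equation describes entire spacelike
surfaces of constant mean curvature (CMC) $1$ in Minkowski three-space.
Unless such a surface is flat, its Gauss map is a harmonic diffeomorphism
onto a convex domain $\Omega\subset\HH$, with Hopf differential $q$ and
$\partial$-energy metric $g$ \cite{Wan,WanAu,HTTW}. Polynomial
differentials of degree $d$ on $\C$ correspond to polygons with $d+r\ge3$
sides. This is due to Dumas and Wolf for $r=3$ \cite{DW}, and to Han, Tam,
Treibergs and Wan for $r=2$, where the polygons are ideal \cite{HTTW}.

Passing from $q$ to $\Omega$ requires solving \eqref{eq:vortex} on all of
$X$, so it is hard to see what local information about $q$ says about
$\Omega$. Li and Wang \cite{LW} settled this question for the zero jet. They
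showed that a zero of order $m$ forces sharp comparisons between $\Omega$
and round disks, with regular polygons as the extremal domains, and they
deduced the Fence conjecture of Dumas and Wolf. Their comparison surfaces
are supplied by rotational symmetry.

\medskip

We treat arbitrary jets, for which no symmetric model is available. We first
describe the set of all jets and the polygons that realize them. We then
state estimates that are uniform in the jet, one of which holds in every
dimension.

\subsection{The coefficient problem}
Fix $r\in\{2,3\}$. A \emph{pointed solution} is a complete simply connected
solution $(X,g,q)$ of \eqref{eq:vortex}, together with a point $p\in X$ and
a unit vector $e\in T_pX$, taken up to isomorphism. Let $\cS_r$ be the set
of pointed solutions. The \emph{coefficients} of a pointed solution are
\[
 a_j=(\nabla^jq)(e',\ldots,e'),\qquad e'=\tfrac12(e-iJe),\qquad j\ge0,
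\]
where $\nabla$ is the Levi-Civita connection of $g$ and $J$ is the complex
structure. We call $(a_0,\ldots,a_d)$ the \emph{$d$-jet}, and give $\cS_r$
the topology of convergence of each coefficient. A pointed solution is
\emph{polynomial of degree $d$} if $X=\C$ and $q$ is a nonzero polynomial
differential of degree $d$.

Let $M_d\subset\C^{d+1}$ be the set of all $d$-jets. Every jet is realized
by a local solution, so the constraints defining $M_d$ come from
completeness. The first is $|a_0|\le1$, which for $r=3$ is Calabi's
inequality $K_g\le0$ \cite{Calabi}. Equality holds only for the affine
sphere over a triangle. The following theorem extends this inequality and
its equality case to all orders.

\begin{mainthm}\label{thm:body}
Let $r\in\{2,3\}$ and $d\ge0$.
\begin{enumerate}
\item The set $M_d$ is homeomorphic to a closed ball of dimension $2d+2$.
\item Each point of $\partial M_d$ is the $d$-jet of exactly one pointed
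solution. These solutions are precisely the polynomial solutions of degree
at most $d$.
\item For each $b\in\Int M_d$, the polynomial solutions of degree $d+1$ with
$d$-jet $b$ form a circle $\cC_b$. Their coefficients $a_{d+1}$ trace a
Jordan curve. A point $(b,a)$ lies in $M_{d+1}$ if and only if $a$ lies on
or inside this curve.
\end{enumerate}
\end{mainthm}

In particular, a convex projective domain is determined by a finite jet if
and only if it is a polygon. Recall that the \emph{Schur class} consists of
the holomorphic maps $\D\to\overline\D$, with the topology of locally
uniform convergence. Iterating part~(iii) gives an analog of Schur's
parametrization of this class.

\begin{corollary}\label{cor:schur}
There is a homeomorphism from $\cS_r$ onto the Schur class under which
polynomial solutions of degree $d$ correspond to Blaschke products of degree
$d$. Two pointed solutions have the same $d$-jet if and only if their images
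have the same Taylor polynomial of degree $d$ at $0$.
\end{corollary}

\subsection{Osculating polygons}
To compare domains, we place them in common coordinates. A bounded convex
domain $\Omega\subset\R^n$ is \emph{normalized} if $0\in\Omega$ and its
Cheng--Yau potential $U$, defined in \eqref{eq:MA}, satisfies
\[
 U(0)=-1,\qquad DU(0)=0,\qquad D^2U(0)=\Id .
\]
As in \cite{LW}, every properly convex domain has a normalized chart
centered at any given point, unique up to $\mathrm O(n)$. In the Pick case
$r=3$, we use the oriented normalized chart at $p$ with
$e=\partial_{x_1}$. This identifies $\cS_3$ with the set of normalized
planar domains. In the Hopf case $r=2$, we use the Klein disk centered at
the image of $p$, as specified in Section~\ref{subsec:CMC}.

The members of $\cC_b$ will be called the \emph{osculating polygons} of the
jet $b$.

\begin{mainthm}\label{thm:osculating}
Let $b\in\Int M_d$. Let $\Omega$ be the domain of a pointed solution
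$\sigma$ with $d$-jet $b$, and let $P$ be the polygon of a member of $\cC_b$
other than $\sigma$. Then each of the $d+1+r$ sides of $P$ meets $\Omega$.
Moreover, the following hold for every $\nu\in S^1$.
\begin{enumerate}
\item In the Pick case, exactly one member of $\cC_b$ has a side with outer
normal $\nu$. It is the unique minimizer of $\sup_{x\in\Omega}x\cdot\nu$
among all domains with jet $b$.
\item In the Pick case, exactly one member has a vertex on the ray
$\R_+\nu$. It is the unique maximizer of $\sup\{t:t\nu\in\Omega\}$ among all
domains with jet $b$.
\item In the Hopf case, exactly one member has the ideal vertex $\nu$.
\end{enumerate}
\end{mainthm}

Thus every projective domain with jet $b$ satisfies
\begin{equation}\label{eq:envelopes}
 \bigcap_{P\in\cC_b}\overline P\ \subset\ \overline\Omega\ \subset\
 \bigcup_{P\in\cC_b}\overline P .
\end{equation}
Neither bound can be improved, since each $P$ has jet $b$. For $b=0$, the
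circle $\cC_b$ consists of the rotations of a regular polygon, and we
recover the disk comparisons of \cite[Theorems~B and~C]{LW}.

\subsection{Uniform estimates}
For normalized domains, put
\[
 \lambda(\Omega,\Omega')=\min\{\lambda\ge1:
 \Omega\subset\lambda\Omega',\ \Omega'\subset\lambda\Omega\}.
\]
The next theorem bounds the gap in \eqref{eq:envelopes} independently of the
jet. It assumes no boundary regularity, no strict convexity and no vanishing
of the differentials.

\begin{mainthm}\label{thm:pairs}
There is an absolute constant $C$ with the following property. If two
normalized planar domains have the same coefficients $a_0,\ldots,a_{m-1}$,
then
\[
 \lambda(\Omega,\Omega')\le1+\frac{C}{(m+3)^2}.
\]
For every $m$ there is such a pair with
$\lambda(\Omega,\Omega')=1/\cos(\pi/(m+3))$.
\end{mainthm}

Consequently, the osculating $k$-gons of a nonpolygonal domain at any point
converge to it at the rate $k^{-2}$. This is the best order at which
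arbitrary $k$-gons can approximate a disk. When one of the two domains is
round, the argument works in every dimension.

\begin{mainthm}\label{thm:ball}
Let $n\ge2$, and let $\Omega\subset\R^n$ be a normalized domain. Suppose
that the cubic form of its affine sphere vanishes to order at least $m$ over
$0$. Then
\[
 B_{1/\lambda}(0)\subset\Omega\subset B_\lambda(0),
 \qquad \lambda=1+\frac{C_n}{(m+3)^2},
\]
where $C_n$ depends only on $n$. For all $n$ and $m$, the conclusion fails
for some such $\Omega$ if $\lambda<\cos(\pi/(m+3))^{-1/2}$.
\end{mainthm}

Both estimates follow from a quantitative unique continuation theorem for
the Cheng--Yau equation, Theorem~\ref{thm:stability}. In the same two
settings, it says that potentials differing by at most $\varepsilon$ on a
fixed small ball have domains with $\lambda\le1+C/\log^2(1/\varepsilon)$.

\begin{remark}
We do not determine the best constant in Theorem~\ref{thm:pairs}. It is
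natural to ask whether $1/\cos(\pi/(m+3))$ is the exact bound. We also leave
open the optimal exponent for two arbitrary domains in dimension $n\ge3$.
\end{remark}

\subsection{Method of proof}
The nodal counts of \cite{LW} show that a polynomial solution of degree at
most $d$ shares its $d$-jet with no other solution. Hence these jets form an
embedded sphere of real codimension one in $\C^{d+1}$. We contract the
sphere by restricting the differentials to smaller and smaller disks and
solving \eqref{eq:vortex} there. The contraction sweeps out the region
inside the sphere, and the same deformation shows that no jet lies outside.
The osculating polygons are then obtained from invariance of domain.

Nodal counts do not measure the distance between two osculating polygons,
and they are unavailable in higher dimensions. For the uniform estimates, we
write one affine sphere as a radial graph over the other and use a Carleman
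inequality. The weight is built from
\[
 \rho=\tfrac12\log\frac{x\cdot DU-U}{-U}.
\]
On the hyperboloid, $e^\rho$ is the hyperbolic cosine of the distance from
the base point. On an arbitrary two-dimensional affine sphere, the cubic
form changes $|\nabla\rho|^2$ and $\Delta\rho$ by terms that both have the
favorable sign. As a result, contact of order $m$ keeps the spheres close up
to the level $\rho=\log m-C$. This level lies within Euclidean distance
$O(m^{-2})$ of the boundary.

\subsection{Related work}
Theorem~\ref{thm:body} is modeled on the coefficient problem for bounded
holomorphic functions \cite{Schur}. The osculating polygons play the role of
Szeg\H{o} quadrature formulas \cite{JNT}, and Theorem~\ref{thm:osculating}
that of the Chebyshev--Markov--Stieltjes inequalities \cite{KN}. The
classical proofs use linearity or an explicit recursion, neither of which is
available for \eqref{eq:vortex}.

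Nodal comparison with a polygonal solution goes back to the curvature
estimate of Finn and Osserman for minimal graphs \cite{FO}. Kalaj used
nonsymmetric Scherk graphs over quadrilaterals for the same purpose
\cite{Kalaj}. Finite Blaschke products and polygons are also linked in the
theory of Euclidean harmonic maps \cite{SheilSmall}.

Logarithmic stability with an unspecified exponent is familiar for elliptic
continuation problems \cite{ARRV}; the point of Theorem~\ref{thm:stability}
is the optimal exponent. Its proof uses the standard device of convexifying
a limiting Carleman weight, as in \cite{KSU}. The role of
Lemma~\ref{lem:rho} is similar to that of Tholozan's comparison between the
Blaschke and Hilbert distances \cite{Tholozan}.

\paragraph{Organization}
Section~\ref{sec:prelim} collects the facts we need about the vortex
equation and its geometric realizations. Section~\ref{sec:coefficients}
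proves Theorems~\ref{thm:body} and~\ref{thm:osculating} and
Corollary~\ref{cor:schur}. Section~\ref{sec:stability}, which is independent
of Section~\ref{sec:coefficients}, proves the estimates in
Theorems~\ref{thm:pairs} and~\ref{thm:ball}. Section~\ref{sec:examples}
shows that their order is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{The vortex equation}
For $g=e^{2u}|dz|^2$ and $q=q(z)\,dz^r$, equation \eqref{eq:vortex} reads
\begin{equation}\label{eq:vortex-local}
 u_{xx}+u_{yy}=e^{2u}-|q|^2e^{-2(r-1)u}.
\end{equation}
Let $\D_R=\{|z|<R\}$, where $0<R\le\infty$. We use the following results of
Li and Mochizuki \cite[\S1.3 and \S1.5]{LM}. For every holomorphic $q$ on
$\D_R$, nonzero if $R=\infty$, there is a unique complete solution $g$. It
is the largest solution. It satisfies $|q|_g<1$ everywhere, unless
$|q|_g\equiv1$. In the latter case $g$ is flat, so the solution is
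polynomial of degree $0$.

Let $\sigma(R,q)\in\cS_r$ denote the complete solution, pointed at $0$ in
the positive real direction. Every pointed solution has this form.

\begin{lemma}\label{lem:continuity}
Let $R_i\to R\in(0,\infty]$, and let $q_i$ be holomorphic on $\D_{R_i}$,
with $q_i\to q$ locally uniformly on $\D_R$. Then
$\sigma(R_i,q_i)\to\sigma(R,q)$ in each of the following cases:
\begin{enumerate}
\item $R<\infty$;
\item $R=\infty$ and $q$ is a nonzero polynomial;
\item $R=\infty$, $q\not\equiv0$, and each $q_i$ is a restriction of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_i=e^{2u_i}|dz|^2$. On a disk compactly contained in $\D_R$, the
right side of \eqref{eq:vortex-local} exceeds $\frac12e^{2u_i}$ wherever
$u_i$ exceeds a fixed constant. Comparison with twice the Poincar\'e metric
of that disk gives a locally uniform upper bound for $u_i$.

In case~(i), Yau's Schwarz lemma \cite{Yau} bounds $g_i$ below by the
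Poincar\'e metric of $\D_{R_i}$. In case~(ii), we have
$g_i\ge|q_i|^{2/r}$. In case~(iii), maximality bounds $g_i$ below by the
complete solution on $\C$. The Laplacian of $u_i$ lies between $0$ and
$e^{2u_i}$. By Harnack's inequality and elliptic estimates, every
subsequence therefore has a further subsequence converging smoothly on
compact sets to a solution. In each case the lower bound shows that the
limit is complete. Uniqueness identifies it.
\end{proof}

\subsection{Hyperbolic affine spheres}\label{subsec:affine}
Let $\Omega\subset\R^n$ be a bounded convex domain. Its \emph{potential} is
the unique convex solution $U\in C^0(\overline\Omega)$ of
\begin{equation}\label{eq:MA}
 \det D^2U=(-U)^{-n-2},\qquad U|_{\partial\Omega}=0 .
\end{equation}
It is real analytic in $\Omega$. The affine sphere, its conormal and its
Blaschke metric are
\[
 F=-\frac{(x,1)}U,\qquad F^*=(-DU,\ x\cdot DU-U),\qquad h=-\frac{D^2U}U .
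\]
The metric $h$ is complete, and $\Delta_hF=nF$, $\Delta_hF^*=nF^*$
\cite{CY77,CY86,Loftin}. The affine connection $\widehat\nabla$ and the
cubic form $A=h(\widehat\nabla-\nabla)$ are given by
\begin{equation}\label{eq:cubic}
 \widehat\Gamma^k_{ij}=-\frac{U_i\delta^k_j+U_j\delta^k_i}U,
 \qquad A=\frac{D^3(U^2)}{4U^2};
\end{equation}
the computation in \cite[Lemma~3.1]{LW} does not depend on the dimension.
The tensor $A$ is trace free, so $\widehat\nabla$ and the Levi-Civita
connection $\nabla$ define the same Laplacian. For $n=2$ we have $g=h$ and
$\Rea q=\sqrt2A$.

The function $N(tx,t)=-tU(x)$ on the cone over $\Omega$ is concave, and its
construction commutes with unimodular linear maps. Normalization prescribes
the $2$-jet of $N$ at $(0,1)$, and this fixes the linear coordinates up to
$\mathrm O(n)$. If $U(0)=-t$, $DU(0)=\xi$ and $D^2U(0)=G$, then
\begin{equation}\label{eq:normalizer}
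 \begin{pmatrix}(tG)^{1/2}&0\\-\xi^T&t\end{pmatrix}\in\mathrm{SL}(n+1,\R)
\end{equation}
carries the cone to the cone over a normalized domain
\cite[Lemma~3.1]{LW}.

Benoist and Hulin proved that the potential depends continuously on the
domain, for the Hausdorff topology on domains and smooth convergence on
compact sets \cite[\S3]{BH}. By Benz\'ecri's theorem, pointed properly
convex domains form a compact space modulo projective maps \cite{Benzecri}.
Since \eqref{eq:normalizer} varies continuously, \emph{the normalized
domains in $\R^n$ form a compact family}. In particular, there is $c_n$ such
that all of them satisfy
\begin{equation}\label{eq:compact}
 B_{1/c_n}(0)\subset\Omega\subset B_{c_n}(0).
\end{equation}

Finally, the polar $\Omega^\circ$ of a normalized planar domain is
normalized. The conormal map $\Omega\to\Omega^\circ$ is an isometry with
derivative $\Id$ at $0$, and it changes the sign of $q$
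\cite[\S3.2--3.3]{LW}. Hence
\begin{equation}\label{eq:polar}
 a_j(\Omega^\circ)=-a_j(\Omega),\qquad j\ge0 .
\end{equation}

\subsection{Spacelike CMC surfaces}\label{subsec:CMC}
A pointed solution with $r=2$ is realized by a unique entire spacelike
CMC-$1$ graph $t=U(x)$ in $\R^{2,1}$, with fundamental forms $g$ and
$\II=g+\Rea q$, subject to
\[
 p=0,\qquad e=\partial_{x_1},\qquad U(0)=0,\qquad DU(0)=0,
\]
and with the standard orientation; see \cite[\S2.2]{LW}. We again call $U$
the \emph{potential}. With $W=\sqrt{1-|DU|^2}$, we have
\begin{equation}\label{eq:CMC}
 g=\Id-DU\otimes DU,\qquad \Rea q=W^{-1}D^2U-g .
\end{equation}
Unless the solution is polynomial of degree $0$, the graph is strictly
convex. Its Gauss image in Klein coordinates is then the convex domain
$\Omega=DU(\R^2)$.

The inequality $|q|_g\le1$ means that $0\le D^2U\le2Wg$. It follows that
$|DW|\le2W$, so $W\ge e^{-2|x|}$. By elliptic estimates, every sequence of
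potentials has a subsequence converging smoothly on compact sets. The limit
is an entire spacelike CMC graph, which is complete by \cite{CY76}. Thus the
potentials form a compact family in the Hopf case as well.

\subsection{Contact and nodal domains}
\begin{lemma}\label{lem:contact}
Two pointed solutions in $\cS_r$ have the same coefficients
$a_0,\ldots,a_{m-1}$ if and only if their potentials satisfy
$U-U'=O(|x|^{m+r})$. Solutions with the same coefficients of all orders are
equal.
\end{lemma}

\begin{proof}
By analyticity, the potentials of distinct solutions differ at a finite
order. Let $Z$ be the lowest homogeneous term of $U-U'$, of degree $k$. The
normalization gives $k\ge r$. The difference solves a linear elliptic
equation whose principal part at $0$ is the Euclidean Laplacian, so $Z$ is
harmonic. Since $Z$ is real and nonzero, $\partial_z^kZ\ne0$, where
$z=x_1+ix_2$.

By \eqref{eq:cubic} or \eqref{eq:CMC}, there is a constant $c\ne0$ such that
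\[
 g-g'=O(|x|^{k-r+1}),\qquad
 \Rea q-\Rea q'=c\,D^rZ+O(|x|^{k-r+1}).
\]
Now $a_j=2(\nabla^j\Rea q)(\partial_z,\ldots,\partial_z)$ at $0$, and this
expression involves at most $j$ derivatives of the metric. Therefore
$a_j=a_j'$ for $j<k-r$, while
$a_{k-r}-a'_{k-r}=2c\,\partial_z^kZ\ne0$.
\end{proof}

The coefficients are continuous on the compact families just described, and
they separate points. Hence $\cS_r$ is compact. Its topology is that of
Hausdorff convergence of domains for $r=3$, and of locally smooth
convergence of potentials for $r=2$.

We take the following two counts from \cite[Lemmas~2.1 and~4.2]{LW}.

\begin{lemma}[Li--Wang]\label{lem:LW}
\leavevmode
\begin{enumerate}
\item Let $w\not\equiv0$ be a smooth solution of an elliptic equation
$\alpha^{ij}w_{ij}+\beta^iw_i=cw$ on a convex open set $D\subset\R^2$, with
smooth coefficients and $c\ge0$. Suppose that $w$ has a zero of order at
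least $\ell\ge2$. Then $\{w<0\}$ has at least $\ell$ components. The same is
true of $\{w<0\}\cap\partial D$ when $D$ is bounded and
$w\in C^0(\overline D)$.
\item Let $U,V$ define complete strictly convex CMC-$1$ graphs, and suppose
that the Gauss image of $V$ is an ideal $k$-gon $P$. Then $\{U<V\}$ has at
most $k$ components. It has at most $k-1$ if some side of $P$ misses the
Gauss image of $U$.
\end{enumerate}
\end{lemma}

\section{The coefficient problem and osculating polygons}
\label{sec:coefficients}

\subsection{Rigidity of polynomial solutions}
\begin{proposition}\label{prop:rigidity}
Let $\sigma_0\in\cS_r$ be polynomial of degree $d$, and let
$\sigma\in\cS_r$ be different from $\sigma_0$.
\begin{enumerate}
\item The $d$-jets of $\sigma$ and $\sigma_0$ are different.
\item If $d\ge1$ and their $(d-1)$-jets agree, then each side of the polygon
$P$ of $\sigma_0$ meets the domain $\Omega$ of $\sigma$.
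\end{enumerate}
\end{proposition}

\begin{proof}
Let $U,V$ be the potentials of $\sigma,\sigma_0$, put $k=d+r$, and let
$\ell$ be the order of $w=U-V$ at $0$. By Lemma~\ref{lem:contact}, the
$(d-1)$-jets agree when $\ell\ge k$, and the $d$-jets agree when $\ell>k$.

Suppose $r=3$. Subtracting the logarithms of the equations \eqref{eq:MA}
gives $\alpha^{ij}w_{ij}=cw$ on $D=\Omega\cap P$, with $c>0$. The negative
set of $w$ in $\partial D$ is $\partial P\cap\Omega$. Each closed side of
$P$ intersects $\Omega$ in a connected set. By Lemma~\ref{lem:LW}(i), at
least $\ell$ of the $k$ sides meet $\Omega$. Both assertions follow.

Suppose $r=2$. The condition $|a_0|=1$ characterizes the solutions of degree
$0$, and $a_0$ determines them. This settles $d=0$. For $d\ge1$ we may
assume that the coefficients $a_0$ agree, so both graphs are strictly
convex. The difference $w$ solves a linear elliptic equation on $\R^2$ with
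no zeroth-order term. Thus $\{U<V\}$ has at least $\ell$ components, and
Lemma~\ref{lem:LW}(ii) gives both assertions.
\end{proof}

\subsection{The set of jets}
Let $\Sigma_d$ be the set of $d$-jets of polynomial solutions of degree at
most $d$. Let $G_d$ be the set of $d$-jets of all other pointed solutions.
These sets are disjoint by Proposition~\ref{prop:rigidity}(i).

\begin{proposition}\label{prop:sphere}
The set $\Sigma_d\subset\C^{d+1}$ is an embedded sphere of dimension $2d+1$,
and $G_d$ is the bounded component of its complement. In particular,
$\partial M_d=\Sigma_d$ and $\Int M_d=G_d$.
\end{proposition}

\begin{proof}
Give the polynomials of degree at most $d$ the Euclidean norm of their
coefficients, and let $\mathbb B$ be the closed unit ball. For $\|q\|=1$ and
$0<t\le1$, define
\[
 \Psi(tq)=\sigma\Bigl(\frac t{1-t},\,q\Bigr),
 \qquad \Psi(0)=\sigma(1,0).
\]
For finite $R$, rescaling gives
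\begin{equation}\label{eq:rescale}
 \sigma(R,q)=\sigma\bigl(1,R^rq(Rz)\bigr).
\end{equation}
By this identity and Lemma~\ref{lem:continuity}, the map
$\Psi:\mathbb B\to\cS_r$ is continuous.

Two nonzero polynomials define the same pointed solution on $\C$ exactly
when they are related by $q(z)\mapsto t^rq(tz)$ with $t>0$. The norm
increases strictly from $0$ to $\infty$ along each orbit. Hence $\Psi$ maps
$\partial\mathbb B$ bijectively onto the polynomial solutions of degree at
most $d$. Let $\Psi_d$ be the $d$-jet of $\Psi$. By
Proposition~\ref{prop:rigidity}(i), it embeds $\partial\mathbb B$ with image
$\Sigma_d$.

The Jordan--Brouwer theorem shows that the complement of $\Sigma_d$ has two
components, each with boundary $\Sigma_d$. The embedding has degree $\pm1$
about every point of the bounded component. Each such point therefore lies
in $\Psi_d(\Int\mathbb B)$, and hence in $G_d$.

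It remains to show that $G_d$ is connected. Take a solution $\sigma(R,q)$
with jet in $G_d$, and restrict $q$ to the disks $\D_t$, $0<t\le R$. By
Lemma~\ref{lem:continuity} and \eqref{eq:rescale}, the solutions
$\sigma(t,q)$ form a path from $\sigma(1,0)$ to $\sigma(R,q)$. For $t<R$
they are defined on disks, so they are not polynomial. The jets along this
path stay in $G_d$.
\end{proof}

Propositions~\ref{prop:rigidity} and~\ref{prop:sphere} prove
Theorem~\ref{thm:body}(ii).

\subsection{Proof of Theorem~\ref{thm:osculating}}
Fix $d\ge0$ and put $k=d+1+r$. A \emph{marking} of a $k$-gon will mean the
outer unit normal of a side in the Pick case, and an ideal vertex in the
Hopf case. Let $\cP$ be the space of pairs $(\sigma,\nu)$, where $\sigma$ is
polynomial of degree $d+1$ and $\nu\in S^1$ is a marking of its polygon.

\begin{proposition}\label{prop:marked}
The map $\cP\to G_d\times S^1$ that records the $d$-jet and the marking is a
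homeomorphism.
\end{proposition}

\begin{proof}
The solutions of degree $d+1$ form an open subset of the sphere
$\Sigma_{d+1}$. We first check that their vertices vary continuously. In the
Pick case, Hausdorff convergence of $k$-gons to a $k$-gon implies
convergence of the vertices. In the Hopf case, suppose that
$\sigma_i\to\sigma$. The Gauss maps converge pointwise. Thus any limit of
the vertex sets of $\sigma_i$ is a set of at most $k$ points of $S^1$ whose
convex hull contains the polygon of $\sigma$. It must be the vertex set of
$\sigma$. It follows that $\cP$ is a $k$-fold cover of a manifold of
dimension $2d+3$, which is also the dimension of $G_d\times S^1$.

Next, let $P,P'$ be the polygons of two distinct solutions of degree $d+1$
with the same $d$-jet. By Proposition~\ref{prop:rigidity}(ii), every side of
each meets the interior of the other. In the Pick case, a common marking
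$\nu$ would make each of the numbers $\sup_Px\cdot\nu$ and
$\sup_{P'}x\cdot\nu$ larger than the other. In the Hopf case, each of the
$k$ open arcs between the vertices of $P$ contains a vertex of $P'$, so no
vertex is shared. Hence the map is injective. By invariance of domain, it is
open.

The map is also proper. Indeed, a sequence of solutions of degree $d+1$ has
a subsequence converging to a polynomial solution of degree at most $d+1$.
If the limiting $d$-jet lies in $G_d$, the degree cannot drop. The image is
therefore open and closed in the connected space $G_d\times S^1$.
\end{proof}

The first assertion of Theorem~\ref{thm:osculating} is
Proposition~\ref{prop:rigidity}(ii). Proposition~\ref{prop:marked}
gives~(iii), and it gives the unique member $P$ with side normal $\nu$
in~(i). Any other domain $\Omega$ with jet $b$ is open and meets that side,
so $\sup_\Omega x\cdot\nu>\sup_Px\cdot\nu$. This proves~(i).

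Polarity exchanges vertices on $\R_+\nu$ with sides of normal $\nu$, and
\[
 \sup\{t:t\nu\in\Omega\}=\Bigl(\sup_{y\in\Omega^\circ}y\cdot\nu\Bigr)^{-1}.
\]
By \eqref{eq:polar}, assertion~(ii) for $b$ is assertion~(i) for $-b$.
\hfill\qed

\subsection{Proof of Theorem~\ref{thm:body} and Corollary~\ref{cor:schur}}
Moving the marking one step counterclockwise generates a free action of
$\mathbb Z/k$ on $\cP\cong G_d\times S^1$. It preserves each circle
$\{b\}\times S^1$. A circle homeomorphism without fixed points preserves
orientation, so the quotient $\cC_b$ is a circle. It is parametrized by the
arc from $1\in S^1$ to its successor, and this arc depends continuously on
$b$. By Proposition~\ref{prop:rigidity}(i), the coefficient $a_{d+1}$ is
injective on $\cC_b$. We obtain Jordan curves $\Gamma_b\subset\C$ whose
parametrizations depend continuously on $b\in G_d$.

The fiber of $\Sigma_{d+1}$ over $b$ is $\Gamma_b$. If $a$ lies outside
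$\Gamma_b$, then $(b,a)$ belongs to the unbounded component of the
complement of $\Sigma_{d+1}$. Since $G_{d+1}$ projects into $G_d$, it is
contained in
\[
 I=\{(b,a):b\in G_d,\ a\text{ lies inside }\Gamma_b\}.
\]
The set $I$ is open and has connected fibers over the connected base $G_d$.
It is therefore connected, and it avoids $\Sigma_{d+1}$. Hence $I=G_{d+1}$
by Proposition~\ref{prop:sphere}. This proves Theorem~\ref{thm:body}(iii).

We now introduce parameters. By Rad\'o's theorem, uniform convergence of
parametrized Jordan curves implies uniform convergence on $\overline\D$ of
the normalized Riemann maps \cite[Theorem~2.11]{Pommerenke}. Using locally
constant centers, we see that $I\to G_d$ is a locally trivial bundle. Its
fiber is contractible, so it has a continuous section $c$. Let $f_b$ be the
Riemann map onto the inside of $\Gamma_b$ with $f_b(0)=c(b)$ and
$f_b'(0)>0$. For $b\in\Sigma_d$, there is only one possible value of
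$a_{d+1}$; let $f_b$ be that constant. Consider the map
\[
 M_d\times\overline\D\longrightarrow M_{d+1},\qquad
 (b,\alpha)\longmapsto(b,f_b(\alpha)).
\]
It is continuous over $G_d$ by Rad\'o's theorem, and over $\Sigma_d$ by
compactness of $M_{d+1}$. It is onto, and its only identifications collapse
the disks over $\Sigma_d$ to points.

Start from $M_0=\overline\D$ and iterate. This identifies $M_d$ with the
quotient of $\overline\D^{\,d+1}$ obtained by forgetting all entries after
the first one of modulus $1$. That entry has index $j$ exactly for the
polynomial solutions of degree $j$. Schur's theorem \cite{Schur} gives the
same description of the set of Taylor polynomials of degree $d$ of the Schur
class, with Blaschke products in place of polynomial solutions. The latter
set is a convex body in $\C^{d+1}$, which proves
Theorem~\ref{thm:body}(i).

The resulting homeomorphisms commute with truncation of jets. Both $\cS_r$
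and the Schur class are compact, and their elements are determined by their
coefficients. Each is therefore the inverse limit of its sets of jets.
Passing to the limit proves Corollary~\ref{cor:schur}.
\hfill\qed

\section{Uniform estimates}\label{sec:stability}
We return to dimension $n\ge2$. The aim of this section is the following
theorem.

\begin{theorem}\label{thm:stability}
Let $0<s<1/c_n$, and let $\Omega,\Omega'\subset\R^n$ be normalized domains
with potentials $U,U'$. Assume that $n=2$ or that $\Omega$ is the unit ball.
If $|U-U'|\le\varepsilon$ on $B_s(0)$, where $0<\varepsilon\le\frac12$, then
\[
 \lambda(\Omega,\Omega')\le1+\frac{C(n,s)}{\log^2(1/\varepsilon)}.
\]
\end{theorem}

Unless stated otherwise, norms, covariant derivatives and the balls
$B(x,t)$ refer to the Blaschke metric $h$ of $\Omega$. Every point of
$\Omega$ is the center of a normalized chart. By compactness of the
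normalized domains, $h$ has bounded geometry of every order, and $A$ is
bounded together with its derivatives. All these bounds are independent of
$\Omega$.

\subsection{A radial function}
For a normalized domain, put
\[
 \psi=-\frac1U,\qquad \psi^*=x\cdot DU-U,\qquad
 \rho=\tfrac12\log(\psi\psi^*),\qquad
 Y=\tfrac12\nabla\log\frac{\psi}{\psi^*}.
\]
Convexity of $U$ gives $\psi,\psi^*\ge1$.

\begin{lemma}\label{lem:rho}
We have
\begin{equation}\label{eq:rho}
 |\nabla\rho|^2=1-e^{-2\rho}+|Y|^2,\qquad
 \Delta\rho=n-1+e^{-2\rho}-2|Y|^2 .
\end{equation}
For $j\ge1$, the tensors $\nabla^j\rho$ and $\nabla^j\log\psi$ are bounded
by constants depending only on $n$ and $j$. The sublevel sets of $\rho$ are
compact, and for $t>0$,
\begin{equation}\label{eq:sublevel}
 (1-e^{-2t})\,\Omega\subset\{\rho<t\}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\psi,\psi^*$ are the last components of $F,F^*$. Hence
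$\Delta\log\psi=n-|\nabla\log\psi|^2$, and likewise for $\psi^*$. Since
$d\psi=DU/U^2$ and $d\psi^*=(D^2U)x$, we also have
\[
 \langle\nabla\psi,\nabla\psi^*\rangle=\frac{x\cdot DU}{-U}=\psi\psi^*-1 .
\]
Substituting $\nabla\log\psi=\nabla\rho+Y$ and
$\nabla\log\psi^*=\nabla\rho-Y$ gives \eqref{eq:rho}.

To bound the derivatives at a point, take a normalized chart centered there,
with coordinate $y$, domain $\Omega_1$ and potential $V$. The functions
$\psi,\psi^*$ are linear in $F,F^*$. Up to constant factors, they become
\[
 \frac{1-\xi\cdot y}{-V},\qquad (y-\eta)\cdot DV-V,
\]
where $\xi\in\Omega_1^\circ$ and $\eta\in\Omega_1$. Both expressions equal
$1$ at $y=0$, and $|\xi|,|\eta|\le c_n$. Compactness gives the bounds.

The sublevel sets are compact because $\psi\to\infty$ at $\partial\Omega$.
Finally, let $x=\theta z$ with $z\in\partial\Omega$ and $0<\theta<1$.
Convexity gives
\[
 0=U(z)\ge U(x)+(\theta^{-1}-1)\,x\cdot DU(x).
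\]
Thus $e^{2\rho(x)}\le1/(1-\theta)$, which proves \eqref{eq:sublevel}.
\end{proof}

\subsection{Local continuation and a Carleman inequality}
We measure the difference between the two affine spheres by
\[
 w=\frac{U'}U-1=\frac{N'}N-1\qquad\text{on }\Omega\cap\Omega'.
\]
This function is unchanged when a unimodular linear map is applied to both
cones.

\begin{lemma}\label{lem:local}
For all $\kappa,L,\eta>0$ there is $\delta=\delta(n,\kappa,L,\eta)>0$ with
the following property. If $B(x,\kappa)\subset\Omega'$ and $|w|\le\delta$ on
this ball, then $B(x,L)\subset\Omega'$ and $\|w\|_{C^5(B(x,L))}\le\eta$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\delta\to0$. Apply linear maps to
both cones so that $\Omega_i$ is normalized at the given point. After
passing to a subsequence, $\Omega_i\to\Omega_\infty$. The convex functions
$U_i'=-N_i'(\,\cdot\,,1)$ converge uniformly to $U_\infty$ on a fixed
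Euclidean ball about $0$. Hence $U_i'(0)\to-1$ and $DU_i'(0)\to0$.

Let $T_i$ be the matrix \eqref{eq:normalizer} formed from the $2$-jet of
$U_i'$. It normalizes the $2$-jet of $N_i'$, so $T_i\Omega_i'$ is a
normalized domain. The last row of $T_i$ tends to $(0,1)$. Its upper block
is bounded, because $T_i$ maps a fixed Euclidean ball projectively into
$B_{c_n}(0)$. Along a subsequence, $T_i$ therefore converges to a block
diagonal matrix of determinant $1$, and $T_i\Omega_i'$ converges. It follows
that $\Omega_i'$ converges to a bounded convex domain whose potential equals
$U_\infty$ near $0$. By analyticity and the boundary condition, this domain
is $\Omega_\infty$.

Thus $w_i\to0$ smoothly on compact subsets of $\Omega_\infty$. Since the
limiting Blaschke metric is complete, the balls of radius $L$ stay in one
such subset. This is a contradiction.
\end{proof}

The next lemma is the usual Carleman computation. We include it because the
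convexity $\gamma$ will be much smaller than the Hessian of the weight.

\begin{lemma}\label{lem:carleman}
Let $\varphi,\ell$ be smooth functions on a Riemannian $n$-manifold $O$.
Suppose that $\Lambda=|\nabla\varphi|\ge1$, and put
$\nu=\nabla\varphi/\Lambda$. Assume that, for constants $C_0,\gamma>0$ and
all unit vectors $e\perp\nu$,
\begin{gather*}
 |\nabla^2\varphi|+|\nabla^3\varphi|+|\ell|+|\nabla\ell|\le C_0\Lambda,\\
 \nabla^2\varphi(e,e)\ge\ell,\qquad \ell+\nabla^2\varphi(\nu,\nu)\ge\gamma .
\end{gather*}
Then there is $C=C(n,C_0)$ such that every $v\in C_c^\infty(O)$ satisfies
\[
 (\gamma-C)\,E(v)\le\int_O\bigl|e^\varphi\Delta(e^{-\varphi}v)\bigr|^2,
 \qquad E(v)=\int_O\bigl(\Lambda^2v^2+|\nabla v|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $S=\Delta v+\Lambda^2v$, $T=\langle\nabla\varphi,\nabla v\rangle$ and
$E=E(v)$. Then
\begin{equation}\label{eq:conjugate}
 e^\varphi\Delta(e^{-\varphi}v)=S-2T-(\Delta\varphi)v .
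\end{equation}
Call a quantity an \emph{error} if it is bounded by
$C(\|S\|+\|T\|)E^{1/2}+CE$, with $L^2$ norms. If $|f|+|\nabla f|\le C\Lambda$,
then
\begin{equation}\label{eq:equipartition}
 \int f\bigl(|\nabla v|^2-\Lambda^2v^2\bigr)
 =-\int fvS-\int v\langle\nabla f,\nabla v\rangle
\end{equation}
is an error. Integration by parts gives
\[
 -4\int ST
 =4\int\bigl(\nabla^2\varphi(\nabla v,\nabla v)
      +\nabla^2\varphi(\nu,\nu)\Lambda^2v^2\bigr)
  -2\int\Delta\varphi\,\bigl(|\nabla v|^2-\Lambda^2v^2\bigr).
\]
The $\nu$-component of $\nabla v$ is $T/\Lambda$, so
\[
 \nabla^2\varphi(\nabla v,\nabla v)\ge\ell|\nabla v|^2-C|T||\nabla v| .
\]
Apply \eqref{eq:equipartition} with $f=\Delta\varphi$, $f=\ell$ and
$f=\gamma$; the last choice is allowed since $\gamma\le C_0\Lambda$. We
obtain $-4\int ST\ge2\gamma E$ up to an error. Adding
$\|S\|^2+4\|T\|^2$ absorbs the first part of the error, and yields
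\[
 \|S-2T\|^2\ge(2\gamma-C)E .
\]
The last term of \eqref{eq:conjugate} has squared norm at most $CE$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}
In this proof, $c$ and $C$ denote positive constants depending only on $n$
and $s$. We will choose first a small constant $\delta\le\frac16$, and then
a large constant $\tau$. The constants $c,C$ in Steps~2--4 do not depend on
these choices.

By compactness and convexity, $\psi\ge1+c$ outside $B_s(0)$. Choose
$\rho_0\in(0,\frac13)$ such that $\{\rho\le3\rho_0\}\subset B_s(0)$; then
$|w|\le C\varepsilon$ on this set. Choose $\kappa>0$ with
$\kappa|\nabla\rho|\le\rho_0$. By \eqref{eq:rho}, we have $|\nabla\rho|\ge c$
on $\{\rho\ge\rho_0\}$. Following the gradient downward, we find $L$ such
that for every $t\ge\rho_0$,
\begin{equation}\label{eq:cover}
 \{t\le\rho\le t+8\}\subset\bigcup_{\rho(x)=t}B(x,L).
\end{equation}
The constants $\rho_0,\kappa,L$ depend only on $n$ and $s$. Define
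\[
 R=\sup\bigl\{t:\{\rho\le t\}\subset\Omega'
 \text{ and }|w|\le\delta\text{ on }\{\rho\le t\}\bigr\}.
\]
In view of \eqref{eq:compact}, we may assume that $\varepsilon$ is small in
terms of $n,s,\delta$. Then $R\ge8$ by Lemma~\ref{lem:local} and
\eqref{eq:cover}.

\smallskip
\noindent\emph{Step 1: reduction to a lower bound for $R$.}
Let $1\le t<R$. By \eqref{eq:sublevel}, we have
$(1-e^{-2t})\Omega\subset\Omega'$. When $n=2$, the opposite inclusion comes
from exchanging the two domains in the whole argument.

When $\Omega$ is the unit ball, $U=-\sqrt{1-|x|^2}=-e^{-\rho}$. On a ray
from $0$, take the points $x_1,x_2$ with $U(x_j)=-je^{-t}$. They satisfy
\[
 |x_1-x_2|\le3e^{-2t},\qquad U'(x_1)\ge-\tfrac76e^{-t},\qquad
 U'(x_1)-U'(x_2)\ge\tfrac12e^{-t}.
\]
By convexity, $U'$ reaches $0$ within distance $7e^{-2t}$ beyond $x_1$.
Hence $\Omega'\subset(1+7e^{-2t})\Omega$.

In both cases, it suffices to assume $R<\infty$ and prove that
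$\log(1/\varepsilon)$ is at most a constant multiple of $e^R$.

\smallskip
\noindent\emph{Step 2: the equation for $w$.}
Apply Lemma~\ref{lem:local} at the points of $\{\rho\le R-1\}$. By
\eqref{eq:cover}, the function $w$ is defined on $\{\rho\le R+1\}$, and its
$C^5$ norm there tends to $0$ with $\delta$.

Put $H=wh-\widehat\nabla^2w$. Formula \eqref{eq:cubic} gives
$D^2U'=-U(h+H)$, so \eqref{eq:MA} becomes
\[
 \det\nolimits_h(h+H)=(1+w)^{-n-2}.
\]
Taking logarithms, we can write this as
$\mathcal Lw=\tilde h^{ij}\widehat\nabla^2_{ij}w-\beta w=0$, where
\[
 \tilde h^{-1}=\int_0^1(h+tH)^{-1}\,dt,\qquad
 \beta=\tilde h^{ij}h_{ij}+(n+2)\int_0^1\frac{dt}{1+tw}.
\]
For small $\delta$, the coefficients of $\mathcal L$ are $C^3$-close to
those of $\Delta-2(n+1)$. By \eqref{eq:rho}, we have
$\Delta e^\rho=(n-|Y|^2)e^\rho$. Thus $\mathcal Le^\rho<0$, and the maximum
principle gives
\[
 |w|\le\delta e^{\rho-R}\qquad\text{on }\{\rho\le R\}.
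\]
Schauder estimates on balls of radius $\kappa$ bound the first four
derivatives of $w$ by $C\delta e^{\rho-R}$ on $\{\rho\le R-1\}$. On this
set, we therefore have
\begin{equation}\label{eq:perturbed}
 \sum_{j=0}^2|\nabla^j(\tilde h-h)|\le C\delta e^{\rho-R},
 \qquad |\Delta_{\tilde h}w|\le C\bigl(|w|+|\nabla w|\bigr).
\end{equation}
The same estimates give $|w|+|\nabla w|\le C\varepsilon$ on
$\{\rho\le2\rho_0\}$.

\smallskip
\noindent\emph{Step 3: the weight.}
On $O=\{\rho_0<\rho<R-1\}$, put $\varphi=\Phi(\rho)$, where
\[
 \Phi(t)=\tau\bigl(2e^R\artanh(e^{-t})+t\bigr),\qquad
 \Phi'(t)=-\tau\Bigl(\frac{e^R}{\sinh t}-1\Bigr).
\]
For $\rho_0\le t\le R$, we have $\Phi'\le-\tau e^{R-t}$, $\Phi''>0$, and
\begin{equation}\label{eq:ODE}
 (1-e^{-2t})\Phi''+(1+e^{-2t})\Phi'=\tau(1+e^{-2t})\ge\tau .
\end{equation}
Lemma~\ref{lem:rho} gives
\begin{equation}\label{eq:weight-size}
 |\nabla\varphi|\ge c\tau e^{R-\rho},\qquad
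 |\nabla^j\varphi|\le C\tau e^{R-\rho}\quad(1\le j\le3).
\end{equation}

We claim that $\nabla^2\varphi$ restricts to $\ell h$ on $\nu^\perp$ for a
function $\ell$, and that
\begin{equation}\label{eq:margin}
 \ell+\nabla^2\varphi(\nu,\nu)\ge\tau .
\end{equation}
If $n=2$, the space $\nu^\perp$ is a line, and the left side of
\eqref{eq:margin} is $\Delta\varphi$. By \eqref{eq:rho},
\[
 \Delta\varphi=(1-e^{-2\rho})\Phi''+(1+e^{-2\rho})\Phi'
 +(\Phi''-2\Phi')|Y|^2 .
\]
The last term is nonnegative, so \eqref{eq:ODE} proves the claim. If
$\Omega$ is the ball, then $Y=0$ and $\nabla^2\rho=h-d\rho\otimes d\rho$.
In this case $\ell=\Phi'$, and the left side of \eqref{eq:margin} equals
that of \eqref{eq:ODE}. In both cases,
$|\ell|+|\nabla\ell|\le C|\nabla\varphi|$.

Now replace $h$ by $\tilde h$. The hyperplane $\nu^\perp=\ker d\varphi$ does
not change. The decay in \eqref{eq:perturbed} cancels the growth in
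\eqref{eq:weight-size}. Consequently, the values of the Hessian on unit
tangential vectors and on the unit normal change by at most $C\delta\tau$.
Fix $\delta$ small enough for Step~2 and so that $C\delta\le\frac18$. For
large $\tau$, Lemma~\ref{lem:carleman} then applies on $(O,\tilde h)$, with
$\ell-\tau/4$ in place of $\ell$ and with $\gamma=\tau/2$. The constant
$C_0$ is independent of $\tau$ and $R$.

\smallskip
\noindent\emph{Step 4: continuation past the level $R$.}
Take $x_0$ with $\rho(x_0)=R-4$. We need an estimate near $x_0$ that does
not involve the volume of $O$. Let $V$ be the potential of $\Omega$ in a
normalized chart $y$ centered at $x_0$, and put $\zeta=(-V)^{n+1}$. The
volume form of $h$ is $(-V)^{-n-1}dy$. By \eqref{eq:compact} and
Lemma~\ref{lem:rho} in this chart,
\[
 \zeta(x_0)=1,\qquad \int_\Omega\zeta^2\le C,\qquad
 |\nabla\log\zeta|+|\nabla^2\log\zeta|\le C .
\]
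In particular, $\zeta w$ satisfies the same differential inequality as $w$
in \eqref{eq:perturbed}, with a larger constant.

Let $\chi$ be a cutoff function of $\rho$, compactly supported in $O$, equal
to $1$ on $\{2\rho_0\le\rho\le R-2\}$, and with uniformly bounded
derivatives. Put $v=e^\varphi\chi\zeta w$, and let $Z$ be the support of
$\nabla\chi$. The differential inequality gives
\[
 \int_O\bigl|e^\varphi\Delta_{\tilde h}(\chi\zeta w)\bigr|^2
 \le CE(v)+C\int_Ze^{2\varphi}\zeta^2\bigl(w^2+|\nabla w|^2\bigr).
\]
For large $\tau$, Lemma~\ref{lem:carleman} absorbs the first term on the
right. On the outer part of $Z$, we have $\varphi\le\Phi(R-2)$. On the inner
part, we have $\varphi\le\Phi(\rho_0)$ and
$|w|+|\nabla w|\le C\varepsilon$. On $B(x_0,\kappa)$, we have $\chi=1$,
$\zeta\ge c$ and $\varphi\ge\Phi(R-3)$. Hence
\[
 e^{2\Phi(R-3)}\int_{B(x_0,\kappa)}w^2
 \le C\bigl(e^{2\Phi(R-2)}+\varepsilon^2e^{2\Phi(\rho_0)}\bigr).
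\]
Since $\Phi'\le-\tau$ and $0\le\Phi\le C_1\tau e^R$ on $[\rho_0,R]$, with
$C_1=C_1(n,s)$, we conclude that
\begin{equation}\label{eq:small}
 \|w\|_{L^2(B(x_0,\kappa))}
 \le C\bigl(e^{-\tau}+\varepsilon\exp(C_1\tau e^R)\bigr).
\end{equation}

Suppose that $\log(1/\varepsilon)\ge(C_1+1)\tau e^R$. Then the right side of
\eqref{eq:small} is at most $Ce^{-\tau}$. As $\nabla w$ is bounded, the
supremum of $|w|$ on $B(x_0,\kappa/2)$ is as small as we wish when $\tau$ is
large. By Lemma~\ref{lem:local}, we can fix $\tau=\tau(n,s)$ so that
$B(x_0,L)\subset\Omega'$ and $|w|\le\delta$ on $B(x_0,L)$. This holds for
every $x_0$ on the level $R-4$. By \eqref{eq:cover}, the bound
$|w|\le\delta$ extends to $\{\rho\le R+4\}$, contrary to the definition of
$R$. Therefore
\[
 \log(1/\varepsilon)<(C_1+1)\tau e^R,
\]
and Step~1 completes the proof.
\hfill\qed

\subsection{Proof of Theorems~\ref{thm:pairs} and~\ref{thm:ball}}
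Put $k=m+3$. In Theorem~\ref{thm:pairs}, Lemma~\ref{lem:contact} gives
$U-U'=O(|x|^k)$. In Theorem~\ref{thm:ball}, formula \eqref{eq:cubic} and the
normalization show that the hypothesis is equivalent to
\begin{equation}\label{eq:quadric}
 U^2=1-|x|^2+O(|x|^k).
\end{equation}
So $U-U'=O(|x|^k)$ holds here too, with $U'$ the potential of the unit ball.

Near $0$, the potentials of normalized domains are uniformly bounded in
$C^3$ and solve the same analytic equation with uniform ellipticity. The
interior analytic estimates for elliptic equations \cite{Morrey} therefore
extend them to uniformly bounded holomorphic functions on a complex ball of
radius $2s$, where $s=s(n)<1/(2c_n)$. The Schwarz lemma on complex lines
through $0$ gives
\begin{equation}\label{eq:schwarz}
 |U-U'|\le C\,2^{-k}\qquad\text{on }B_s(0).
\end{equation}
For large $k$, both estimates now follow from Theorem~\ref{thm:stability}.
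For bounded $k$, they follow from \eqref{eq:compact}. The lower bounds are
proved in the next section.
\hfill\qed

\section{Examples}\label{sec:examples}
Let $Q_k$ be a normalized regular $k$-gon, with potential $V$. By
\cite[\S3.2]{LW}, its inradius is $\sqrt{\cos(\pi/k)}$, its circumradius is
the reciprocal of this number, and $V^2=1-|x|^2+O(|x|^k)$.

\begin{proposition}[Optimality of the exponent]
Let $m\ge0$ and $k=m+3$.
\begin{enumerate}
\item There are two normalized planar domains with the same coefficients
$a_0,\ldots,a_{m-1}$ and with $\lambda=1/\cos(\pi/k)$.
\item For every $n\ge2$, there is a normalized domain $\Omega\subset\R^n$
whose cubic form vanishes to order at least $m$ over $0$, and which
satisfies $\lambda(\Omega,B_1(0))\ge\cos(\pi/k)^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $Q_k$ and its rotation through $\pi/k$. The first $m$
coefficients of both vanish. Each vertex of one lies on the ray through a
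side midpoint of the other, so $\lambda$ is the ratio of the circumradius to
the inradius.

For (ii), we use a composition in the style of Calabi \cite{Calabi}. A
function $N$ that is homogeneous of degree one satisfies
\[
 \det D^2(N^2/2)=N^{n+2}\det D_x^2N\qquad\text{on }\{t=1\}.
\]
Thus the differential equation in \eqref{eq:MA} is equivalent to
$\det D^2(N^2/2)=(-1)^n$. Let $N_k$ be the function associated with $Q_k$,
and set
\[
 N=\sqrt{N_k^2-|y|^2},\qquad y\in\R^{n-2},\quad |y|<N_k .
\]
This function satisfies the determinant identity. It is concave, because
$N_k$ is concave and $\sqrt{a^2-|y|^2}$ is concave in $(a,y)$ and increasing
in $a$. Hence $U=-\sqrt{V(x)^2-|y|^2}$ is the potential of
\[
 \Omega=\{(x,y)\in Q_k\times\R^{n-2}:|y|<-V(x)\}.
\]
It satisfies \eqref{eq:quadric}, so $\Omega$ is normalized and its cubic
form vanishes to order at least $m$. The section $\{y=0\}$ of $\Omega$ is
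$Q_k$, which gives the bound on $\lambda$.
\end{proof}

By \eqref{eq:schwarz}, these examples satisfy the hypothesis of
Theorem~\ref{thm:stability} with $\varepsilon=C2^{-k}$ when $s$ is small,
while $\lambda-1\ge c/k^2$. The power of the logarithm in that theorem is
therefore optimal as well.

\end{document}
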